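# The ultradiscrete KdV vertex operator acts on every solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakata's vertex operator maps $N$-soliton solutions of the ultradiscrete KdV equation to $(N+1)$-soliton solutions. We show that it acts, with any amplitude, on every real solution, with no decay, periodicity, sign or ordering condition. Replacing max by min gives a left inverse, which removes a soliton that need not be the largest.

---

We study real solutions, on the whole lattice $\mathbb Z^2$, of the ultradiscrete KdV equation

$$F^t_j+F^{t+2}_{j+1}=\max\big(F^{t+2}_j+F^t_{j+1}-2R,\ F^{t+1}_j+F^{t+1}_{j+1}\big)\qquad(R\ge0).\tag{1}$$

This is the bilinear form [1] of the box and ball system (BBS) [2], whose state is

$$B^t_j=\tfrac12\big(F^{t+1}_j+F^t_{j+1}-F^{t+1}_{j+1}-F^t_j\big).$$

Adding a function of $j$ alone to $F$ changes neither (1) nor $B$.

The classical vertex operator [3] sends any KdV tau function to another one. Nakata [4] found its ultradiscrete analogue and proved that it generates the $N$-soliton solutions from $F=0$. His operator shifts the phases of the solitons already present, so it requires a soliton formula for the seed. He later treated backgrounds on which solitons are added in increasing order [5], and pseudo-periodic solutions [6].

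The strongest result we know for general seeds is that of Nimmo, Gilson and Willox [7], which builds on [8]. For any real state of finite support, their Darboux transformations add a soliton at least as heavy as all those present, or remove the heaviest one. A lighter soliton is reached only by first removing the heavier ones.

In this letter we lift both the support restriction and the ordering restriction. We prove that every solution of (1) extends to a hierarchy with one time for each carrier capacity. Nakata's phase shift becomes a translation in one of these times, and we prove that the resulting operator preserves the whole hierarchy. We then invert the operator.

---

We begin with the hierarchy and the operators.

**Definition 1.** Let $\Lambda\subset[0,\infty]$ be a set of *capacities*, and consider the lattice of finite integer combinations $x=\sum_{p\in\Lambda}x_pe_p$. Write $F_p(x)=F(x+e_p)$ and $\Delta_pF=F_p-F$. A *tau function* over $\Lambda$ is a pair $(F,\hat F)$ of real functions on this lattice such that

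$$F_q+\hat F_p=\max\big(F_{pq}+\hat F,\ F+\hat F_{pq}-2q\big)\tag{$\mathrm H_{pq}$}$$

for all $p,q\in\Lambda$, including $p=q$. We often denote the pair by $F$.

Equations of this form are known for the BBS with a carrier [5, 9]. They are invariant under translations, under adding one affine function to both components, and under adding a constant to $\hat F$. They are also invariant under the *reflection* $(F,\hat F)(x)\mapsto(\hat F,F)(-x)$.

If $\infty\in\Lambda$, the equations $(\mathrm H_{p\infty})$ say that $\hat F-F_\infty$ is constant. Then $(\mathrm H_{\infty R})$ is (1) for $F^t_j=F(te_\infty-je_R)$.

**Definition 2.** For finite $\Omega\in\Lambda$ and $C\in\mathbb R$, put $\eta(x)=C+\sum_px_p\min(p,\Omega)$ and $\hat\eta=\eta+\Omega$. Define $X=X(\Omega,C)$ and $Y=Y(\Omega,C)$ by

$$\begin{aligned}XF(x)&=\max\big(-\eta(x)+F(x+e_\Omega),\ \eta(x)+F(x-e_\Omega)\big),\\ YF(x)&=\min\big(-\eta(x)+F(x+e_\Omega),\ \eta(x)+F(x-e_\Omega)\big)-\Omega.\end{aligned}$$

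They act on $\hat F$ by the same formulas with $\hat\eta$ in place of $\eta$.

**Proposition 1.** *The operators $X_i=X(\Omega_i,C_i)$ commute, and*

$$X_1\cdots X_NF=\max_{\varepsilon\in\{\pm1\}^N}\Big[\sum_i\varepsilon_i\eta_i-\sum_{i<k}\varepsilon_i\varepsilon_k\min(\Omega_i,\Omega_k)+F\Big(x-\sum_i\varepsilon_ie_{\Omega_i}\Big)\Big].\tag{2}$$

*Proof.* Induction with $\eta_i(x\pm e_{\Omega_k})=\eta_i(x)\pm\min(\Omega_i,\Omega_k)$ gives (2), which is symmetric in the indices. ∎

For the tau function $F=\hat F=0$, this is the construction of [4]. Our main result allows any seed.

**Theorem 2.**

*(i) Every real solution of (1) is, after adding a function of $j$, the restriction of a tau function over $[0,\infty]$.*

*(ii) For every finite $\Omega\in\Lambda$ and every $C\in\mathbb R$, the operator $X(\Omega,C)$ maps tau functions over $\Lambda$ to tau functions.*

*In particular, (2) solves (1) for every seed solution so extended, all amplitudes $\Omega_i\ge0$ and all phases $C_i$.*

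*Proof.* We use multiplicative notation. Put $f=e^{F/2}$, $\hat f=e^{\hat F/2}$, $\delta_p=e^{-p}$ and $\lambda=e^{-\Omega}$, so that $\delta_\infty=0$. Write $\oplus$ for max. Then $(\mathrm H_{pq})$ reads

$$f_q\hat f_p=f_{pq}\hat f\oplus\delta_qf\hat f_{pq}.$$

Attach the variable $U^p=f\hat f_p/(f_p\hat f)$ to the edge from $x$ to $x+e_p$. On the $(p,q)$-square with lowest corner $x$, put

$$P=U^p(x),\quad Q=U^q(x+e_p),\quad Q'=U^q(x),\quad P'=U^p(x+e_q),$$

and let $\alpha=1\oplus\delta_qPQ$ and $\beta=1\oplus\delta_pPQ$. We have $PQ=P'Q'=f\hat f_{pq}/(f_{pq}\hat f)$. Dividing $(\mathrm H_{pq})$ and $(\mathrm H_{qp})$ by $f_{pq}\hat f$ gives

$$\frac{ff_{pq}}{f_pf_q}=\frac P\alpha=\frac{Q'}\beta,\qquad\text{and hence}\qquad \alpha Q'=\beta P,\quad \beta P'=\alpha Q.\tag{3}$$

The same division shows that, for positive $g,\hat g$, the pair $(fg,\hat f\hat g)$ satisfies $(\mathrm H_{pq})$ exactly when

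$$\alpha\,g_q\hat g_p=g_{pq}\hat g\oplus\delta_qPQ\,g\hat g_{pq}.\tag{4}$$

Consider the following linear system for positive functions $\psi,\hat\psi$:

$$\psi_p=\delta_pP\psi\oplus\hat\psi,\qquad\hat\psi_p=\lambda\psi\oplus\hat\psi/P\qquad(p\in\Lambda).\tag{5}$$

If it holds, we call $(f\psi,\hat f\hat\psi)$ a *lower neighbour* of $(f,\hat f)$, and the latter an *upper neighbour* of the former.

**Lemma 3.** *Let $f$ be a tau function over $\Lambda$, and let $\Omega$ be finite.*

*(a) On a finite box, (5) has exactly one solution with given positive values at the lowest corner. If $\Lambda$ contains a finite capacity, (5) has a solution on the whole lattice.*

*(b) Every lower neighbour $f\psi$ is a tau function.*

*(c) If $fs$ is a lower neighbour of $f\psi$, then $W=(\hat s\oplus\lambda s)/(\psi\hat\psi)$ is constant. If $W=1$, then*

$$s_p=\hat s\oplus\delta_ps\oplus\delta_pP\psi^2,\qquad\hat s_p=\delta_p\hat s\oplus\lambda^2s\oplus\hat\psi^2/P.\tag{6}$$

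*Proof.* (a) Applying (5) along $e_p$ and then along $e_q$ multiplies $(\psi,\hat\psi)^{\mathsf T}$ by

$$\begin{pmatrix}\lambda\oplus\delta_p\delta_qPQ&\alpha/P\\ \lambda\beta/Q&\lambda\oplus1/(PQ)\end{pmatrix}.$$

By (3), the opposite order gives the same matrix. This proves the statement on boxes.

For finite $p$, the ratio $\hat\psi_p/\psi_p$ lies between $1/P$ and $\lambda/(\delta_pP)$, whatever $\psi$ and $\hat\psi$ are. Also $\psi_q/\psi=\delta_qU^q\oplus\hat\psi/\psi$ for every $q$. Normalize $\psi(0)=1$ and follow a fixed path from $0$ to $x$. On all sufficiently large boxes, $\psi(x)$ and $\hat\psi(x)$ then lie in a compact subinterval of $(0,\infty)$ that does not depend on the box. So every finite subset of the equations (5) has a solution within these bounds. Tychonoff's theorem gives a solution of all of them.

(b) By (3) and (5), $\alpha\psi_q=\hat\psi\oplus\delta_qP\psi\oplus\delta_qPQ\psi_p$. For $g=\psi$, the right side of (4) is

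$$(\delta_qQ\psi_p\oplus\hat\psi_p)\hat\psi\oplus\delta_qPQ\psi(\lambda\psi_p\oplus\hat\psi_p/Q)=\hat\psi_p(\hat\psi\oplus\delta_qP\psi)\oplus\delta_qQ\psi_p(\hat\psi\oplus\lambda P\psi).$$

Since $\hat\psi\oplus\lambda P\psi=P\hat\psi_p$, this equals $\alpha\psi_q\hat\psi_p$.

(c) The edge variable of $f\psi$ is $P\psi\hat\psi_p/(\psi_p\hat\psi)$. Thus (5) for the pair $(s/\psi,\hat s/\hat\psi)$ becomes

$$s_p=(\hat s\psi_p\oplus\delta_pPs\hat\psi_p)/\hat\psi,\qquad\hat s_p=(\hat s\psi_p/P\oplus\lambda s\hat\psi_p)/\psi.\tag{7}$$

It follows that

$$\hat s_p\oplus\lambda s_p=\frac{\hat s\psi_p(\hat\psi/P\oplus\lambda\psi)\oplus\lambda s\hat\psi_p(\hat\psi\oplus\delta_pP\psi)}{\psi\hat\psi}=\psi_p\hat\psi_pW,$$

so $W_p=W$. Substituting (5) into (7) and using $\hat s\oplus\lambda s=\psi\hat\psi$ gives (6). ∎

Suppose now that the lattice has a direction $e_\Omega$. Put $\psi=f(x-e_\Omega)/f(x)$ and $s=f(x-2e_\Omega)/f(x)$, and likewise with hats. Direct substitution shows two things:

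- $(\mathrm H_{\Omega p})$ and $(\mathrm H_{p\Omega})$ at $x-e_\Omega$ are the two equations (5).
- $(\mathrm H_{\Omega\Omega})$ at $x-2e_\Omega$ is $W=1$.

In particular, reflection exchanges upper and lower neighbours. So (a) and (b) also hold for upper neighbours, with data at the highest corner.

We can now prove (i). Put $F(te_\infty-je_R)=F^t_j$ and $\hat F=F_\infty$. Each line of constant $j$ is a tau function over $\{\infty\}$. By (1), line $j+1$ is a lower neighbour of line $j$, with $\Omega=R$. By Lemma 3(c), any three consecutive lines have a constant $W$. Multiplying either outer line by a positive number multiplies $W$ by that number. Rescaling the lines one at a time therefore makes every $W$ equal to $1$. This adds a function of $j$ to $F$ and gives a tau function over $\{R,\infty\}$.

Next take a tau function over $\Lambda\ni R$ and a finite $\Omega\notin\Lambda$. By Lemma 3(a) and (b), we can stack lower neighbours below it and upper neighbours above it. Rescale each new layer so that $W=1$. The layers then form a tau function over $\Lambda\cup\{\Omega\}$. Each equation involves at most two capacities, so Zorn's lemma gives an extension to $[0,\infty]$.

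For (ii) we need solutions of (6) that do not satisfy $W=1$. Call three numbers *balanced* if their maximum is attained at least twice.

**Lemma 4.** *Let $f$ be a tau function, let $\psi,\hat\psi$ solve (5), and let $s,\hat s$ be a positive solution of (6). Suppose that*

$$z_1=\hat s,\qquad z_2=\lambda s,\qquad z_3=\psi\hat\psi$$

*are balanced at every point. Then $(fs,\hat f\hat s)$ is a tau function.*

*Proof.* We verify (4) for $g=s$. Expand $s_q$, $s_{pq}$ and $\hat s_{pq}$ by (6) in the direction $q$, and use $\alpha Q'=\beta P$. The left and right sides of (4) become, respectively,

$$\begin{aligned}&\hat s\hat s_p\oplus\delta_q^2PQs\hat s_p\oplus\delta_q\big[(s\oplus P\psi^2)\hat s_p\big]\oplus\delta_qQ\big[P(\hat s\oplus\delta_pP\psi^2)\hat s_p\big],\\ &\hat s\hat s_p\oplus\delta_q^2PQs\hat s_p\oplus\delta_q\big[\hat ss_p\oplus Ps\hat\psi_p^2\big]\oplus\delta_qQ\big[\hat s\psi_p^2\oplus\lambda^2Pss_p\big].\end{aligned}$$

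It suffices to show that corresponding brackets agree. We expand them by (5) and (6), using $(a\oplus b)^2=a^2\oplus b^2$.

The first brackets are $M\oplus z_2^2\oplus z_3^2$ and $M\oplus z_1^2$, where

$$M=\delta_p\hat s(s\oplus P\psi^2)\oplus\lambda^2Ps\psi^2\oplus s\hat\psi^2/P.$$

The geometric mean of the last two terms is $z_2z_3$, so $M\ge z_2z_3$. Balance means that either $z_1=z_2\oplus z_3$ or $z_2=z_3\ge z_1$. In the first case the brackets clearly agree. In the second, both equal $M$.

The second brackets are $M'\oplus\delta_pP(z_1^2\oplus z_3^2)$ and $M'\oplus\delta_pPz_2^2$, where

$$M'=\lambda^2Ps(\hat s\oplus\delta_pP\psi^2)\oplus\hat s\hat\psi^2\oplus\delta_p^2P^2\hat s\psi^2.$$

The geometric mean of the last two terms gives $M'\ge\delta_pPz_1z_3$. The same argument applies with $z_1$ and $z_2$ exchanged. ∎

To finish, take $\psi=f(x-e_\Omega)/f(x)$ and $s=f(x-2e_\Omega)/f(x)$ as above. They satisfy (5), (6) and $W=1$. Put $\kappa=e^{\Omega-\eta}$ and $\hat\kappa=\lambda\kappa$. Since $\kappa_p=(\delta_p\oplus\lambda)\kappa$, we have

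$$\kappa_p=\hat\kappa\oplus\delta_p\kappa,\qquad\hat\kappa_p=\delta_p\hat\kappa\oplus\lambda^2\kappa.$$

Hence $s'=s\oplus\kappa$ and $\hat s'=\hat s\oplus\hat\kappa$ again solve (6).

If $\lambda\kappa\le\psi\hat\psi$, then $\hat s'\oplus\lambda s'=\psi\hat\psi$. Otherwise $\hat s'=\lambda s'=\lambda\kappa>\psi\hat\psi$. The triple is balanced in both cases, so $fs'$ is a tau function by Lemma 4. Finally,

$$2\log(fs')=XF(x-e_\Omega)-\eta(x)+\Omega,$$

and the same holds with hats. So $XF$ is a tau function. ∎

Theorem 2 also covers the BBS with box capacity $J$ and finite carrier capacity $K\ne J$ [9], whose bilinear form consists of $(\mathrm H_{JK})$ and $(\mathrm H_{KJ})$. Add a function of $x_J$ to obtain $(\mathrm H_{JJ})$ on one line of constant $x_K$. Lemma 3(b) carries this equation to all such lines. Lemma 3(c) then gives $(\mathrm H_{KK})$ after adding a function of $x_K$. The rest of the proof is unchanged.

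---

We turn to the removal of solitons. For a tau function $G$, put

$$\sigma(x)=\eta(x)+\tfrac12\big(G(x-e_\Omega)-G(x+e_\Omega)\big),$$

and define $\hat\sigma$ likewise. The sign of $\sigma$ decides which argument of $X$ or $Y$ is selected.

**Theorem 5.**

*(i) $YXG=G$ for every tau function $G$.*

*(ii) Suppose that, for each $x$, both $\sigma$ and $\hat\sigma$ are nonpositive at $x-ne_\Omega$ for all large $n$. Then $G=XF$ for some tau function $F$ if and only if there is no $x$ with*

$$\sigma(x-e_\Omega)<0<\sigma(x+e_\Omega)\qquad\text{or}\qquad\hat\sigma(x-e_\Omega)<0<\hat\sigma(x+e_\Omega).\tag{8}$$

*In that case $F=YG$.*

*Proof.* Write $a^+=\max(a,0)$ and $a^-=\min(a,0)$. On a line $x+\mathbb Ze_\Omega$, put

$$y_n=\tfrac12G(x+ne_\Omega)-\tfrac12n\eta(x)-\tfrac14n^2\Omega,$$

and define $\hat y_n$ likewise. Then $\sigma_n:=\sigma(x+ne_\Omega)=y_{n-1}-y_{n+1}$. The operators $X$ and $Y$ replace $y_n$ by $\max(y_{n-1},y_{n+1})+\Omega/4$ and $\min(y_{n-1},y_{n+1})-\Omega/4$, respectively. Equation $(\mathrm H_{\Omega\Omega})$ becomes

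$$y_n+\hat y_n=\max(y_{n+1}+\hat y_{n-1},\ y_{n-1}+\hat y_{n+1}).\tag{9}$$

Let $D_n=y_n+\hat y_n-y_{n+1}-\hat y_{n+1}$. Since $\sigma_n+\hat\sigma_n=D_{n-1}+D_n$, equation (9) gives

$$\max(\sigma_n,\hat\sigma_n)=D_n,\qquad\min(\sigma_n,\hat\sigma_n)=D_{n-1}.\tag{10}$$

Hence $\sigma_n$ and $\hat\sigma_n$ are nondecreasing in $n$.

The operator $YX$ adds $\min(\sigma_{n-1}^+,-\sigma_{n+1}^-)$ to $y_n$. This vanishes by monotonicity, which proves (i).

The operator $XY$ adds $\max(\sigma_{n-1}^-,-\sigma_{n+1}^+)$ to $y_n$. So $XYG=G$ exactly when (8) never occurs. Together with (i), this proves necessity in (ii). For sufficiency, assume that (8) never occurs and put $F=YG$, so that $XF=G$. We must show that $F$ is a tau function.

First we check $(\mathrm H_{\Omega\Omega})$ for $F$. Substitute $\min(y_{n-1},y_{n+1})$ and its hatted version into (9), and subtract $y_n+\hat y_n$. By (10), the required identity is

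$$D_{n-1}^--D_n^+=\max\big(\hat\sigma_{n-1}^--\sigma_{n+1}^+,\ \sigma_{n-1}^--\hat\sigma_{n+1}^+\big).$$

Again by (10), neither argument exceeds the left side. By symmetry we may assume $\sigma_{n+1}=D_n$. If the first argument is strictly smaller than the left side, then $\hat\sigma_{n-1}<\min(0,D_{n-1})$, and so $\sigma_{n-1}=D_{n-1}$. Since (8) does not occur, $D_n\le\hat\sigma_{n+1}\le0$. The second argument then equals the left side.

Now fix a finite box $Z$ in the directions other than $\Omega$, with highest corner $z$. By hypothesis there is an $n_0$ such that $F=\eta+G(x-e_\Omega)-\Omega$, and likewise with hats, on all layers $Z+ne_\Omega$ with $n\le n_0$. So $F$ satisfies the hierarchy on these layers.

Continue these layers upwards to a pair $F^\sharp$. At each step take the unique upper neighbour that agrees with $(F,\hat F)$ at $z+ne_\Omega$. We have $W=1$ on the line through $z$ by the previous step, and hence throughout by Lemma 3(c). Thus $F^\sharp$ satisfies the hierarchy on $Z+\mathbb Ze_\Omega$. So does $XF^\sharp$, because the proof of Theorem 2(ii) is local.

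The pairs $XF^\sharp$ and $G$ agree on the layers $n<n_0$ and on the line through $z$. By uniqueness of upper neighbours, they agree on all of $Z+\mathbb Ze_\Omega$. There, (i) gives $F^\sharp=YXF^\sharp=YG=F$. Since $Z$ is arbitrary, $F$ is a tau function. ∎

By Proposition 1, $Y(\Omega_i,C_i)$ deletes the factor $X_i$ from (2), whatever the sizes of the other amplitudes. The monotonicity of $\sigma$ also lets us add infinitely many solitons.

**Corollary 6.** *Let $F$ be a tau function. Let $g_1,\dots,g_N:\mathbb Z\to\mathbb R\cup\{-\infty\}$ be concave and not identically $-\infty$, with $g_i(m)/|m|\to-\infty$ as $|m|\to\infty$. Then*

$$\max_{m\in\mathbb Z^N}\Big[\sum_i\big(g_i(m_i)+2m_i\eta_i\big)-2\sum_{i,k}m_im_k\min(\Omega_i,\Omega_k)+F\Big(x-2\sum_im_ie_{\Omega_i}\Big)\Big]$$

*and its hatted version are finite and form a tau function.*

*Proof.* By iteration it suffices to treat $N=1$. The invertible operator $TF=2\eta-2\Omega+F(x-2e_\Omega)$ preserves tau functions, and the expression above is $\max_m(g(m)+T^mF)$.

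The map $F\mapsto\max(F,c+TF)$ is $X(\Omega,C+c/2)$ up to a translation and an affine term. Suppose that $g$ is finite exactly on $[a,b]$. By concavity, our operator is $g(a)+T^a$ composed with these maps for $c=g(m)-g(m-1)$, $a<m\le b$. It therefore preserves tau functions.

In general, $T^{m+1}F-T^mF=2\sigma(x-(2m+1)e_\Omega)$, with $\sigma$ formed from $F$. So $T^mF(x)$ is concave in $m$, and the maximum is attained. It is a pointwise limit of maxima over finite intervals, and such limits preserve $(\mathrm H_{pq})$. ∎

For $F=0$ and quadratic $g_i$, this gives the pseudo-periodic solutions of [6]. The corollary places them on an arbitrary background.

---

Finally we describe the action on the BBS. Put $u_p=\log U^p$. Equation (3) reads

$$\tfrac12\Delta_p\Delta_qF=\min\big(u_p(x),\ q-u_q(x+e_p)\big).\tag{11}$$

Along a row $x+\mathbb Ze_R$, write $B_j=u_R(x-(j+1)e_R)$ and $V_j=u_l(x-je_R)$. For finite $l$, (3) gives the rule of a carrier of capacity $l$ [9]:

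$$V_{j+1}=B_j+(B_j+V_j-R)^+-(B_j+V_j-l)^+.\tag{12}$$

The row translated by $e_l$ has entries $B_j+V_j-V_{j+1}$. For a state of finite support, the standard energies [10] are $E_l=\sum_j\min(B_j,l-V_j)$, with $E_\infty=\sum_jB_j$.

**Proposition 7.** *Let $R,\Omega>0$. Let $F$ be a tau function over $[0,\infty]$ whose real state $B^t_j$ has finite support at each time.*

*(i) On the $(t,j)$-plane, $F(x\pm e_\Omega)$ are determined by $F^t_j$ up to additive constants. Thus the family of states of $X(\Omega,C)F$, $C\in\mathbb R$, does not depend on the extension.*

*(ii) The new state has finite support, and $E_l(XF)=E_l(F)+\min(l,\Omega)$ for every $l$.*

*(iii) The hypothesis of Theorem 5(ii) holds for $F$.*

*Proof.* For $a>0$ and $b\ge0$, the map $v\mapsto(v-a)^+-(v-b)^+$ sends every real number to $0$ within a bounded number of iterations. Indeed, its values lie between $0$ and $b-a$, and on that range it equals $(v-a)^+$.

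By (12), $V_j$ therefore vanishes for large $|j|$ and is determined by $B$. The row translated by $e_l$ again has finite support, and by reflection so does the row translated by $-e_l$. Hence every row has finite support. For $l=\Omega$, the values $V_j$ determine the $t$-differences of $F(x+e_\Omega)$, and (11) determines its $j$-differences. With reflection, this proves (i).

At both ends of any row, (11) gives $\Delta_\Omega\Delta_lF=0$ for every $l$. Taking $l=R$ shows that $\sigma,\hat\sigma\to\pm\infty$ as $j\to\mp\infty$. Thus $XF=\eta+F(x-e_\Omega)$ for $j\ll0$ and $XF=-\eta+F(x+e_\Omega)$ for $j\gg0$, and likewise with hats. The new state therefore has finite support. By (11), the energy telescopes:

$$2E_l=\Delta_lF\big|_{j\ll0}-\Delta_lF\big|_{j\gg0}.$$

Since $\Delta_l\eta=\min(l,\Omega)$, (ii) follows.

Under one step $e_\Omega$, the sites to the left of the leftmost nonzero site stay empty. The content $v$ of that site becomes $(v-\Omega)^+-(v-R)^+$, so it empties after finitely many steps. At any fixed site we therefore eventually have $u_\Omega=0$. From then on, $\sigma$ and $\hat\sigma$ increase by $\Omega$ at each step, by (11). Reflection gives (iii). ∎

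An $N$-soliton state has $E_l=\sum_i\min(l,\Omega_i)$. Part (ii) thus says that exactly one soliton of amplitude $\Omega$ has been added.

As an example without decay, take $R=1$ and $F^t_j=h(j-2t)$. Here $h=0$ on $\{0,\dots,5\}$, and $h(k+1)-2h(k)+h(k-1)$ is $2$ when $5\mid k$ and $0$ otherwise. This is a tau function over $\{1,\infty\}$. Its state is the periodic train $\cdots11000\,11000\cdots$ of solitons of amplitude $2$.

For $\Omega=1$, the translation $e_\Omega$ is a space shift, so

$$XF^t_j=\max\big(-\eta+F^t_{j-1},\ \eta+F^t_{j+1}\big),\qquad\eta=C+t-j.$$

With $C=3+\theta$ and $0\le\theta\le1$, the state at $t=0$ is

$$\dots,\ 1,1,0,0,0,\quad 1,1,0,0,\,1-\theta,\,\theta,\,0,\quad 1,1,0,0,0,\ \dots$$

A soliton of amplitude $1$ has been inserted among infinitely many larger ones.

---

We have shown that Nakata's vertex operators act on all real solutions of the ultradiscrete KdV equation, commute, and have explicit left inverses.

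Several ingredients have precedents. The form of $X$ and the commutation argument come from [4]. Max-plus linear systems like (5) appear in [5, 7, 8, 11], and the use of a minimum for undressing appears in [7] for the heaviest soliton. For finite states of the integer BBS, adding a soliton corresponds to adding a string in the tau function formula of [12]. Lemma 4 is modelled on the double commutation method [13], in which a squared eigenfunction inserts an eigenvalue into a spectral gap. The balance condition takes the place of the signs of that eigenfunction, and this is what makes an ordering of the amplitudes unnecessary.

Carriers for bi-infinite states need not be unique [14], and we do not claim that the extension in Theorem 2(i) is unique in general. Theorem 2(ii) holds for each extension. We also leave open whether the operators of Corollary 6, together with translations and affine terms, exhaust the max-plus linear symmetries of the hierarchy.
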